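\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Hi}{\mathbf H}
\newcommand{\XX}{\mathbf X}
\newcommand{\Sft}{\widetilde{\mathrm{SL}_2(\R)}}
\newcommand{\SV}{\mathrm{SV}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cs}{\mathbin{\natural}}
\newcommand{\ma}{\mathsf a}
\newcommand{\mm}{\mathsf m}
\newcommand{\mL}{\mathsf L}

\begin{document}

\title[Growth types of virtual Seifert volume]{Positive simplicial volume implies virtual Seifert volume of every growth type from linear to exponential}
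\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Derbez, Liu, Sun and Wang showed that the Seifert volume of the finite covers of a closed orientable $3$-manifold with positive simplicial volume can grow faster than linearly in the degree, and they asked for the possible growth types and asymptotics. We prove that for every such manifold the maximal growth is exponential, and that every growth type from linear to exponential occurs along a tower of finite covers. Moreover, one can prescribe any large linear rate, any small exponential rate, and any regular asymptotics in between. Along exhaustive towers of regular covers, the growth is always subexponential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Seifert volume $\SV(N)$ of a closed oriented $3$-manifold $N$, introduced by Brooks and Goldman \cite{BG1,BG2}, is the largest absolute value of the volume of a representation $\pi_1N\to\mathrm{Iso}_e\Sft$. It shares with the simplicial volume $\|N\|$ the \emph{domination property}
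\begin{equation}\label{domination}
\SV(N')\ \geq\ |\deg g|\cdot \SV(N)\qquad\text{for every map } g\colon N'\to N,
\end{equation}
but it is not multiplicative under finite covers. This paper determines how badly multiplicativity can fail when the simplicial volume is positive.

We first fix some terminology. Closed manifolds and their covers are connected and oriented. A \emph{tower} over $M$ is a sequence of finite covers $\cdots\to M_2\to M_1\to M$ whose degrees $d_n=[M_n:M]$ strictly increase. It is \emph{exhaustive} if $\bigcap_n\pi_1M_n=1$ for some compatible choice of base points, \emph{cofinal} if every finite cover of $M$ is covered by some $M_n$, and \emph{regular} if every $M_n\to M$ is regular. Cofinal towers are exhaustive. By \eqref{domination}, the ratio $\SV(M_n)/d_n$ is non-decreasing along a tower.

Our starting point is the main theorem of Derbez, Liu, Sun and Wang.

\begin{theorem}[\cite{DLSW}]\label{old}
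If $M$ is a closed oriented $3$-manifold with $\|M\|>0$, then $\SV(M')/[M':M]$ is unbounded as $M'$ ranges over the finite covers of $M$.
\end{theorem}

Their proof gives no rate beyond this. They note that the growth is at most exponential, by the estimates of \cite{BG1}, and they pose the following problem, which refines \cite[Problem 8.1]{DLW1}.

\begin{problem}[{\cite[Section 6]{DLSW}}]\label{problem}
When $\|M\|>0$, which growth types and which asymptotics can $\SV(M_n)$ have along towers over $M$?
\end{problem}

Derbez, Liu and Wang \cite{DLW2} later showed that the ratio in Theorem \ref{old} is bounded for some non-geometric graph manifolds and unbounded for others. Sun \cite{Su2}, extending \cite{Su1,LS}, proved that a manifold of positive simplicial volume virtually $1$-dominates every closed oriented $3$-manifold, again without control of the covering degree. To our knowledge, Theorem \ref{old} has remained the best lower bound for Problem \ref{problem}.

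Our first result gives the sharp order of growth. Let $E$ be the unit tangent bundle of a closed hyperbolic surface $\Sigma$ of genus two.

\begin{theorem}\label{main-exp}
Let $M$ be a closed oriented $3$-manifold with $\|M\|>0$. There are a finite cover $M_0$ of $M$ and a tower of double covers $\cdots\to M_2\to M_1\to M_0$ such that, for every $n\geq4$, $M_n$ admits a map to $E$ of degree $\pm2^{2^{n-2}+1}$. Moreover, there are constants $c,C>0$ such that for all large $d$,
$$e^{cd}\ \leq\ \max_{[M':M]\leq d}\SV(M')\ \leq\ e^{Cd}.$$
\end{theorem}

The main result realizes prescribed asymptotics across the whole range. We write $a_n\sim b_n$ if $a_n/b_n\to1$.

\begin{theorem}\label{main-asymp}
Let $M$ be a closed oriented $3$-manifold with $\|M\|>0$. There are constants $s_0,h_0>0$ for which the following hold.
\begin{enumerate}
\item For every $s>s_0$, some exhaustive tower over $M$ satisfies
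$$\SV(M_n)\sim s\,d_n.$$
\item For every $f\colon\N\to(0,\infty)$ with $f(d)/d\to\infty$ and $f(d+1)/f(d)\to1$, some cofinal tower over $M$ satisfies
$$\SV(M_n)\sim f(d_n).$$
\item For every $0<h<h_0$, some exhaustive tower over $M$ satisfies
$$\log\SV(M_n)\sim h\,d_n.$$
\end{enumerate}
\end{theorem}

For instance, (2) applies to $d\log\log d$, to $d^{\,a}$ for any $a>1$, to $e^{\sqrt d}$ and to $e^{d/\log d}$ (for large $d$). Restrictions on the constants in (1) and (3) are unavoidable, since necessarily $s\geq\SV(M)$ and $h\leq C$.

For growth types no regularity is needed. Call $f\colon(0,\infty)\to(0,\infty)$ a \emph{gauge} if $f(x)/x$ is non-decreasing. A tower has \emph{growth type} $f$ if, for some $C\geq1$ and all large $n$,
$$f(d_n/C)\leq\SV(M_n)\leq f(Cd_n).$$

\begin{corollary}\label{main-types}
Suppose that $\|M\|>0$. Every gauge $f$ with $\log f(x)=O(x)$ as $x\to\infty$ is the growth type of an exhaustive tower over $M$. Conversely, every tower over $M$ on which $\SV$ does not vanish identically has such a gauge as a growth type.
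\end{corollary}

Regular towers behave differently.

\begin{theorem}\label{main-regular}
Suppose that $\|M\|>0$. Every exhaustive regular tower over $M$ satisfies $\SV(M_n)\leq e^{o(d_n)}$. On the other hand, there are $\beta>0$ and a cofinal regular tower over $M$ with $\SV(M_n)\geq\exp(d_n^{\,\beta})$ for all $n$.
\end{theorem}

\begin{remark}
Corollary \ref{main-types} settles the part of Problem \ref{problem} that concerns growth types. We do not determine the optimal thresholds $s_0$ and $h_0$, or the maximal growth in regular towers. Also, unlike Theorem \ref{main-exp}, Theorem \ref{main-asymp} gives no bound on $d_{n+1}/d_n$.
\end{remark}

We now describe the proofs and their sources. The plan of pulling back Seifert volume by a virtual domination is that of \cite{Su1,DLSW}. We apply virtual domination to one fixed target, so that the uncontrolled degree costs only a constant. This requires a single manifold with an exponential tower. Guth \cite{Gu} constructed $3$-manifolds with $t$ simplices that map to a genus two surface with Hopf invariant exponential in $t$, and he proved a matching upper bound; Rudd \cite{Ru} has related examples with exponentially small coexact eigenvalues. We produce Guth's phenomenon among the covers of one graph manifold. The volume computation for it is a special case of the formula of \cite{DLW2}, and the rest is linear algebra for the operator $(1-\mm)(1-2\ma)(1-\mm)$, where $\ma$ and $\mm$ are affine permutations of $\Z/2^n$. Small singular values of group ring elements also drive Kammeyer's counterexample to the determinant approximation conjecture \cite{Ka}, and we claim no priority for elements of this shape. What matters here is that the effect is exponential in the degree at every level of one tower.

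To prescribe the growth, one must also bound the volume of \emph{all} representations of suitable covers from above. We build covers by cutting and regluing along surfaces onto which the manifold retracts. The retractions give degree one maps, so adding a block never decreases $\SV$. They also allow primitives of coboundaries to be chosen block by block, so adding $k$ blocks gives Seifert volume $O(k)$. A discrete intermediate value argument then hits the target. Abdurrahman, Adve, Giri, Lowe and Zung \cite{AAGLZ} used a similar locality principle, for chains of specially designed blocks, to obtain uniform coexact spectral gaps. Here the blocks have to be found among the covers of an arbitrary given manifold.

Section \ref{Sec-prelim} collects background. Sections \ref{Sec-exp} and \ref{Sec-upper} prove the lower and upper bounds of Theorem \ref{main-exp}. Section \ref{Sec-ports} develops the cutting and regluing, which is used in Section \ref{Sec-asymp} to prove Theorem \ref{main-asymp} and Corollary \ref{main-types}. Section \ref{Sec-regular} proves Theorem \ref{main-regular} and lists some remaining problems.

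\section{Preliminaries}\label{Sec-prelim}

\subsection{Seifert volume}
Regard $\XX=\Sft$ as the universal cover of the unit tangent bundle of $\Hi^2$. The projection $q\colon\XX\to\Hi^2$ is a principal $\R$-bundle, and we write the action as $x\mapsto x+s$. The group $G=\mathrm{Iso}_e\Sft$ acts by bundle automorphisms covering orientation-preserving isometries of $\Hi^2$. It preserves the Levi-Civita connection form $\alpha$. With suitable orientations, $d\alpha=q^*\omega$ for the hyperbolic area form $\omega$, and $\alpha\wedge d\alpha$ is the volume form of $\XX$. The volume of $\rho\colon\pi_1N\to G$ is
$$\vol(N,\rho)=\int_N D^*(\alpha\wedge d\alpha),$$
where $D\colon\widetilde N\to\XX$ is any piecewise smooth $\rho$-equivariant map. Then $\SV(N)=\max_\rho|\vol(N,\rho)|$. The form $\alpha$ descends to $E$, and $\SV(E)=\int_E\alpha\wedge d\alpha=8\pi^2$. See \cite{BG1,BG2,DLSW}.

\subsection{Virtual properties of 3-manifolds}
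Fundamental groups of closed $3$-manifolds are residually finite, by \cite{He} and geometrization. An irreducible closed oriented $3$-manifold of positive simplicial volume is either hyperbolic or \emph{mixed}, meaning that it has a JSJ torus and a hyperbolic JSJ piece \cite{So}. We use the following deep results; \cite{AFW} is a general reference.

\begin{theorem}[{Sun \cite[Theorem 1.2]{Su2}}]\label{sun}
Let $M,N$ be closed oriented $3$-manifolds with $\|M\|>0$. Then some finite cover of $M$ admits a degree one map to $N$.
\end{theorem}

\begin{theorem}[Agol \cite{Ag}, Haglund--Wise \cite{HW}]\label{agol}
The fundamental group of a closed hyperbolic $3$-manifold has a finite index subgroup $\Gamma$ such that every quasiconvex subgroup of $\Gamma$ is a retract of a finite index subgroup of $\Gamma$.
\end{theorem}

\begin{theorem}[Przytycki--Wise \cite{PW}]\label{pw}
The fundamental group of a mixed $3$-manifold has a finite index subgroup that embeds in a finitely generated right-angled Artin group.
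\end{theorem}

The properties in the last two theorems pass to further finite index subgroups.

We often pull back a finite cover $\tilde N\to N$ by a map $g\colon N'\to N$ of non-zero degree. The pull-back has at most $[\pi_1N:g_*\pi_1N']<\infty$ components, and each maps to $\tilde N$ with non-zero degree. If $\deg g=1$, then $g$ is $\pi_1$-surjective, so the pull-back is connected and maps to $\tilde N$ with degree one.

\section{Positive simplicial volume implies exponential growth}\label{Sec-exp}

In this section we construct a model tower and deduce the lower bound in Theorem \ref{main-exp}.

\subsection{Plumbings}
Let $\mathcal G$ be a finite connected graph without loops, with vertex set $V$ and with a sign $\varepsilon(e)=\pm1$ on each edge. Let $Q$ be the symmetric matrix whose entry $Q_{vw}$ is the sum of the signs of the edges joining $v$ and $w$.

For $v\in V$, take a compact oriented surface $F_v$ of genus two with one boundary circle for each edge $e$ at $v$, and give this circle an oriented coordinate $\tau_{v,e}\in\R/\Z$. Put $J_v=F_v\times\R/\Z$, with fiber $f_v$ and fiber coordinate $\theta_v$. For each edge $e$ joining $v$ and $w$, glue the corresponding boundary tori by the orientation-reversing map
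$$\tau_{w,e}=\varepsilon(e)\,\theta_v,\qquad\theta_w=\varepsilon(e)\,\tau_{v,e}.$$
The result is a closed oriented graph manifold $X(\mathcal G)$. A sign-preserving covering of graphs induces a covering of these manifolds with the same monodromy.

\begin{lemma}\label{plumbing}
If $\xi\in\Z^V$ and all entries of $Q\xi$ lie in $\{0,\pm1\}$, then there is a map $X(\mathcal G)\to E$ of degree $\pm2\langle\xi,Q\xi\rangle$.
\end{lemma}

\begin{proof}
Write $X=X(\mathcal G)$ and $y=Q\xi$. Choose smooth maps $\phi_v\colon F_v\to\Sigma$ of degree $y_v$ that send a neighborhood of $\partial F_v$ to a fixed point. Composed with the projections $J_v\to F_v$, they define $\phi\colon X\to\Sigma$.

Since $\partial F_v$ is null-homologous, $\sum_wQ_{vw}[f_w]=0$ in $H_1(X;\Z)$ for each $v$. The pull-back by $\phi$ of a generator of $H^2(\Sigma;\Z)$ is Poincar\'e dual, up to sign, to
$$\sum_wy_w[f_w]=\sum_v\xi_v\sum_wQ_{vw}[f_w]=0.$$
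So $\phi^*E$ is a trivial circle bundle, and $\phi$ lifts to $\hat\phi\colon X\to E$.

Let $\omega_0=\omega/4\pi$, a form of total mass one on $\Sigma$. There is a $1$-form $b_v$ on $F_v$ with $db_v=\phi_v^*\omega_0$ that equals $\varepsilon(e)\xi_w\,d\tau_{v,e}$ near the boundary circle of each edge $e=vw$. Indeed, the only obstruction is the Stokes condition $\sum_e\varepsilon(e)\xi_w=y_v$, which holds. The forms $\xi_v\,d\theta_v+b_v$ on the $J_v$ glue to a $1$-form $a$ on $X$, since near a gluing torus both sides equal $\xi_v\,d\theta_v+\xi_w\,d\theta_w$. We have $da=\phi^*\omega_0$ and
$$\int_Xa\wedge da=\sum_v\xi_vy_v=\langle\xi,Q\xi\rangle.$$
The form $\hat\phi^*\alpha-4\pi a$ is closed. Therefore, up to sign,
$$8\pi^2\deg\hat\phi=\int_X\hat\phi^*(\alpha\wedge d\alpha)=16\pi^2\int_Xa\wedge da.\qedhere$$
\end{proof}

\subsection{The model tower}

\begin{proposition}\label{model}
There are a closed graph manifold $X_0$ and a tower of double covers $\cdots\to X_2\to X_1\to X_0$ with the following properties.
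\begin{enumerate}
\item For $n\geq4$, $X_n$ admits a map to $E$ of degree $\pm2^{2^{n-2}+1}$. In particular, $\SV(X_n)\geq2^{2^{n-2}}$.
\item The monodromy group of $X_n\to X_0$ has order at most $4^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ma(j)=j+1$ and $\mm(j)=5j$ act on $\Z/2^n$, and hence on the free abelian group $\Lambda$ with orthonormal basis $\{\mathbf e_j:j\in\Z/2^n\}$. Put
$$\mL=(1-\mm)(1-\ma-\ma)(1-\mm),$$
and expand this product formally into twelve signed monomials. Let $\mathcal G_n$ be the bipartite graph on two copies of $\Z/2^n$ which has, for each signed monomial $\pm\mathsf g$ and each $j$, an edge of that sign from $j$ in the first copy to $\mathsf g(j)$ in the second. It is connected, because $1$ and $\ma$ occur among the monomials. Reduction modulo $2^n$ is a double covering $\mathcal G_{n+1}\to\mathcal G_n$. Set $X_n=X(\mathcal G_n)$. The monodromy over $X_0$ consists of affine permutations of $\Z/2^n$, which gives (2).

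The matrix of $\mathcal G_n$ is given by $Q(x,x')=(\mL^{T}x',\mL x)$, where
$$\mL^T=(1-\mm^{-1})(1-2\ma^{-1})(1-\mm^{-1}).$$
Let $n\geq4$ and $\ell=2^{n-2}$, and put $\epsilon_j=\mathbf e_j-\mathbf e_{j+2\ell}$. Then
$$\ma\epsilon_j=\epsilon_{j+1},\qquad\mm\epsilon_j=\epsilon_{5j},\qquad\mm\epsilon_0=\epsilon_0,\qquad\mm\epsilon_\ell=\epsilon_\ell.$$

We claim that $\epsilon_j\in(1-\mm)\Lambda=(1-\mm^{-1})\Lambda$ for $0<j<\ell$. Write $j=2^ij'$ with $j'$ odd, so that $i\leq n-3$. The residue $1+2^{n-1-i}$ is $1$ modulo $4$, hence is a power $5^k$ modulo $2^n$. Then $5^kj=j+2\ell$, so $\epsilon_j=(1-\mm^k)\mathbf e_j$, and the claim follows.

Thus there are $x,x'\in\Lambda$ with
$$(1-\mm)x=\sum_{j=1}^{\ell-1}2^{j-1}\epsilon_j,\qquad(1-\mm^{-1})x'=\sum_{j=1}^{\ell-1}2^{\ell-1-j}\epsilon_j.$$
Applying $1-2\ma$ to the first sum gives $\epsilon_1-2^{\ell-1}\epsilon_\ell$. Applying $1-2\ma^{-1}$ to the second gives $\epsilon_{\ell-1}-2^{\ell-1}\epsilon_0$. The large terms are fixed by $\mm$, so
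$$\mL x=(1-\mm)\epsilon_1,\qquad\mL^Tx'=(1-\mm^{-1})\epsilon_{\ell-1}.$$
As $n\geq4$, we have $5j\not\equiv j\pmod{2\ell}$ for odd $j$. So both vectors have entries in $\{0,\pm1\}$. Finally, for $\xi=(x,x')$,
$$\langle\xi,Q\xi\rangle=2\langle x',\mL x\rangle=2\langle(1-\mm^{-1})x',\epsilon_1\rangle=2\cdot2\cdot2^{\ell-2}=2^\ell.$$
Lemma \ref{plumbing} and \eqref{domination} give (1).
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{main-exp}}
By Theorem \ref{sun}, a finite cover $M_0$ of $M$ has a degree one map to $X_0$. The pull-backs $M_n$ of the $X_n$ form a tower of connected double covers, and $M_n$ maps to $X_n$ with degree one. This gives the required maps to $E$. Let $k=[M_0:M]$. Given $d\geq16k$, choose $n$ with $2^nk\leq d<2^{n+1}k$. Then $[M_n:M]\leq d$ and $\SV(M_n)\geq2^{2^{n-2}}\geq2^{d/8k}$.\qed

\section{Bounding Seifert volume by primitives of coboundaries}\label{Sec-upper}

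The exponential upper bound is known, but we need a local form of it. The argument is a simplex straightening in the spirit of \cite{BG1,Gu}.

Cochains are real and simplicial, and $|\cdot|_\infty$ is the maximum norm. For a compact triangulated $3$-manifold $W$, let $t(W)$ be its number of tetrahedra. Let $\kappa(W)$ be the least $\kappa\geq0$ such that for every $1$-cochain $u$ there is a $1$-cocycle $z$ with $|u-z|_\infty\leq\kappa\,|\delta u|_\infty$.

\begin{lemma}\label{cramer}
We have $\kappa(W)\leq3^{6t(W)}$.
\end{lemma}

\begin{proof}
The matrix of $\delta$ on $1$-cochains has rank $r\leq6t(W)$, and each row has three non-zero entries, all $\pm1$. Choose an invertible $r\times r$ submatrix and solve $\delta u'=\delta u$ using only its columns. Its determinant is a non-zero integer, and its cofactors are at most $3^{(r-1)/2}$ in absolute value, by Hadamard's inequality. By Cramer's rule, $|u'|_\infty\leq r3^{(r-1)/2}|\delta u|_\infty\leq3^r|\delta u|_\infty$. Take $z=u-u'$.
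\end{proof}

\begin{proposition}\label{local}
Let $N$ be a closed oriented triangulated $3$-manifold and let $\rho\colon\pi_1N\to G$ be a representation. There is a $1$-cochain $u$ with $|\delta u|_\infty\leq1$ such that, for every $1$-cocycle $z$,
$$|\vol(N,\rho)|\ \leq\ 4\pi^2\sum_\sigma\Big(1+\max_{e\subset\sigma}|u(e)-z(e)|\Big).$$
Here $\sigma$ runs over the tetrahedra of $N$ and $e$ over the edges of $\sigma$.
\end{proposition}

\begin{proof}
For $x,y\in\XX$, let $H(x,y)$ be the integral of $\alpha$ along any path from $x$ to $y$ lying over the geodesic segment from $q(x)$ to $q(y)$. This function is well defined, smooth, antisymmetric and $G$-invariant, and $H(x,y+s)=H(x,y)+s$. Geodesic triangles have area less than $\pi$, so Stokes' theorem gives
\begin{equation}\label{triangle}
|H(x,x')+H(x',y)-H(x,y)|\leq\pi.
\end{equation}
For fixed $x$, the form $\alpha-dH(x,\cdot)$ is pulled back from $\Hi^2$. Hence
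\begin{equation}\label{primitive}
\alpha\wedge d\alpha=d\big(H(x,\cdot)\,q^*\omega\big).
\end{equation}

Given $x_0,\dots,x_k\in\XX$, define a smooth \emph{straight simplex} as follows. It sends $(t_0,\dots,t_k)$ to the unique point $y$ such that $q(y)$ is the normalization of $\sum t_iq(x_i)$ in the hyperboloid model and $\sum t_iH(x_i,y)=0$. This construction is $G$-equivariant and compatible with faces and permutations. On a straight tetrahedron, \eqref{triangle} gives
$$|H(x_0,y)|=\Big|\sum_it_i\big(H(x_0,y)-H(x_i,y)\big)\Big|\leq\pi+\max_i|H(x_0,x_i)|.$$
Each of the four faces projects either diffeomorphically onto a geodesic triangle or into a geodesic, so the integral of $|q^*\omega|$ over it is at most $\pi$. By \eqref{primitive}, the integral of $\alpha\wedge d\alpha$ over the tetrahedron has absolute value at most
\begin{equation}\label{tetra}
4\pi\big(\pi+\max_i|H(x_0,x_i)|\big).
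\end{equation}

Choose a $\rho$-equivariant map $D\colon\widetilde N\to\XX$ that is straight on every simplex. The formula $u([v,w])=H(Dv,Dw)/\pi$ defines a cochain on $N$, and $|\delta u|_\infty\leq1$ by \eqref{triangle}. Given a cocycle $z$, write $\pi z=\delta\zeta$ on $\widetilde N$, and extend $\zeta$ affinely over the simplices. The map $D'=D-\zeta$ is again straight on every simplex, and $H(D'v,D'w)=\pi(u-z)([v,w])$. The forms $d\zeta$ and $D^*\alpha$ descend to $N$, and
$$D'^*(\alpha\wedge d\alpha)=D^*(\alpha\wedge d\alpha)+d(d\zeta\wedge D^*\alpha).$$
So $\vol(N,\rho)=\int_ND'^*(\alpha\wedge d\alpha)$. Now sum \eqref{tetra} over the tetrahedra.
\end{proof}

In particular,
\begin{equation}\label{global}
\SV(N)\ \leq\ 4\pi^2\,t(N)\,\big(1+\kappa(N)\big).
\end{equation}
Lift a fixed triangulation of $M$ to its finite covers. Then \eqref{global} and Lemma \ref{cramer} give the upper bound in Theorem \ref{main-exp}, whose proof is now complete.

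\section{Cutting and regluing along retracts}\label{Sec-ports}

\subsection{Ports and cross-sums}

\begin{definition}
A \emph{port} in a closed oriented $3$-manifold $N$ is an embedded closed connected oriented surface $S$ for which there is a retraction $N\to S$. Disjoint ports $S_1,\dots,S_k$ are \emph{independent} if there are retractions $r_i\colon N\to S_i$ with $r_i$ constant on $S_j$ for $j\neq i$. A \emph{lift} of $S$ to a cover of $N$ is a component of the preimage that maps homeomorphically to $S$.
\end{definition}

A port is $\pi_1$-injective, and it is non-separating because its homology class is non-zero. A lift of a port to a finite cover is a port. If one chooses a lift of each member of an independent family, the lifts are independent.

Let $N$ and $N'$ be finite covers of a manifold $Y$, each with a chosen lift of the same port $S\subset Y$. Cut both along these lifts and reglue crosswise, attaching the positive side in each to the negative side in the other. The result is the \emph{cross-sum} $N\cs N'$. It is a connected cover of $Y$ of degree $[N:Y]+[N':Y]$. There is a \emph{pinch map}
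$$N\cs N'\longrightarrow N,$$
which reglues the cut copy of $N$, and which sends the cut copy of $N'$ into the chosen lift of $S$ by a retraction. It is a homeomorphism over the complement of that lift, so it has degree one. In particular $\SV(N\cs N')\geq\SV(N)$.

Suppose that $S_1,S_2$ are disjoint ports of $N$. A \emph{chain} of $k$ copies of $N$ is formed by cross-summing the first copy with the second along $S_2$, the second with the third along $S_1$, and so on alternately. The port $S_1$ of the first copy is unused. To \emph{attach} the chain to a cover of $N$ is to cross-sum along this port.

\subsection{Existence of independent ports}

\begin{definition}\label{prepared}
A \emph{prepared cover} of $M$ is a finite cover $Y$ with three independent ports $S_1,S_2,S_3$ and a map $g\colon Y\to X_j$ of non-zero degree, for some $j\geq4$, such that:
\begin{enumerate}
\item[(P1)] $g_*\pi_1S_i=1$ for each $i$;
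\item[(P2)] no non-trivial subgroup of any $\pi_1S_i$ is normalized by a finite index subgroup of $\pi_1M$;
\item[(P3)] for every $m$, the pull-back $Y^{(m)}$ of $X_{j+m}\to X_j$ by $g$ is connected.
\end{enumerate}
\end{definition}

By (P1), each $S_i$ has $2^m$ lifts to $Y^{(m)}$, and choosing one lift of each makes $Y^{(m)}$ a prepared cover. By Proposition \ref{model},
\begin{equation}\label{up}
[Y^{(m)}:Y]=2^m,\qquad\SV(Y^{(m)})\geq2^{2^m}.
\end{equation}

\begin{proposition}\label{exist}
Every closed oriented $3$-manifold $M$ with $\|M\|>0$ has a prepared cover.
\end{proposition}

For mixed manifolds we need an algebraic lemma. Its version for a single abelian subgroup is known; see \cite{Mi}.

\begin{lemma}\label{raag}
Let $\Gamma$ be a subgroup of a finitely generated right-angled Artin group $R$, and let $A,A'\leq\Gamma$ be finitely generated abelian subgroups with $A\cap A'=1$. Then there is a finite index subgroup $\Gamma'\leq\Gamma$ such that the natural map
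$$\big((A\cap\Gamma')\oplus(A'\cap\Gamma')\big)\otimes\Q\longrightarrow H_1(\Gamma';\Q)$$
is injective.
\end{lemma}

\begin{proof}
We first prove a claim: if $a,b\in R$ and $a^n\neq b^n$ for all $n\geq1$, then for some $n\geq1$ the elements $a^n,b^n$ lie in a finite index subgroup $R'$ and have different classes in $H_1(R';\Q)$.

For a standard generator $v$, let $R_v$ be generated by the other generators, and let $L_v\leq R_v$ be generated by those that commute with $v$. Then $R$ is the HNN extension of $R_v$ in which the stable letter $v$ centralizes $L_v$. A shortest word for $g\in R$ is reduced for this splitting. So the number $|g|_v$ of letters $v^{\pm1}$ in it is the displacement under $g$ of the base vertex of the Bass--Serre tree. The elements $a^{-k}b^k$, $k\geq1$, are pairwise distinct, so their word lengths are unbounded. Hence there are $v$ and $k$ with
$$|a^{-k}b^k|_v>|a|_v+|b|_v.$$

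The subgroup $L_v$ is a retract of the residually finite group $R_v$, hence is separable. So there is a finite quotient $\bar R_v$ of $R_v$ such that the reduced word for $a^{-k}b^k$ stays reduced in the corresponding HNN extension $\bar R$ of $\bar R_v$ over the image of $L_v$. The group $\bar R$ is a virtually free quotient of $R$. For the base vertex $o$ of its tree,
\begin{equation}\label{tree}
d(\bar a^ko,\bar b^ko)>d(o,\bar ao)+d(o,\bar bo).
\end{equation}
Suppose that $\bar a^n=\bar b^n$ for some $n\geq1$. If both elements are elliptic, then $d(o,\bar a^ko)\leq d(o,\bar ao)$, and likewise for $\bar b$. Otherwise they act by the same translation on a common axis, so $\bar a^{-k}\bar b^k$ fixes that axis and moves $o$ by at most $d(o,\bar ao)$. Both cases contradict \eqref{tree}.

Choose $n$ so that $\bar a^n,\bar b^n$ lie in a free subgroup of finite index in $\bar R$. They are distinct, and they either form a basis of the subgroup $F$ that they generate or $F$ is infinite cyclic. So they have distinct classes in $H_1(F;\Q)$. By Hall's theorem \cite{Ha}, $F$ is a free factor of a finite index subgroup of $\bar R$. The preimage of that subgroup in $R$ proves the claim.

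The kernel of the map in the lemma is a subspace of $(A\oplus A')\otimes\Q$ that can only shrink when $\Gamma'$ does. Choose $\Gamma'$ minimizing its dimension. If it is non-zero, it contains some $(a,b^{-1})$ with $a\in A\cap\Gamma'$ and $b\in A'\cap\Gamma'$ not both trivial. As $R$ is torsion-free and $A\cap A'=1$, the claim applies to $a,b$. The kernel for $\Gamma'\cap R'$ is then smaller, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
It suffices to find a finite cover $Y$ with \emph{two} independent ports $S_1,S_2$ and a non-zero degree map $Y\to X_0$ satisfying (P1) and (P2). Indeed, consider the double cover $Y\cs Y$ formed along $S_1$. One lift of $S_1$ and the two lifts of $S_2$ are independent. For the first, use the retraction induced by $r_1$. For each of the others, use $r_2$ on one cut copy of $Y$ and a constant map on the other copy. Next, the number of components of the pull-back of $X_j$ is non-decreasing and bounded in $j$. So a component of the pull-back for large $j$ satisfies (P3), and the three ports lift to it.

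\smallskip\noindent\emph{Case 1: $M$ is reducible.}
Then $\pi_1M$ is the free product of an infinite group and a non-trivial group, along a separating sphere. Choose finite quotients of the factors, of orders $p\geq3$ and $p'\geq2$. In the cover associated with their direct product, the lifts of the sphere have as dual graph the complete bipartite graph $K_{p,p'}$, whose first Betti number is at least two. So there are two disjoint spheres with connected complement. Each is crossed once by a loop missing the other. Every integral degree two cohomology class of a $3$-manifold is induced by a map to $S^2$. The classes dual to the two loops therefore give retractions showing that the spheres are independent ports. Apply Theorem \ref{sun} to this cover, with target $X_0$. The spheres lift, and (P1) and (P2) are trivial.

\smallskip\noindent\emph{Case 2: $M$ is hyperbolic.}
Choose a finite cover $M_0$ whose group $\Gamma$ is as in Theorem \ref{agol} and which has a degree one map to $X_0\#(S^1\times S^2)$. Let $K$ be the kernel of the surjection $\Gamma\to\pi_1X_0*\Z$. A transverse preimage of the non-separating sphere is homologically non-trivial, and the fundamental group of each of its components maps into $K$. Both properties survive compression. We obtain a connected non-separating incompressible surface $S$ with $A=\pi_1S\leq K$.

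Since $\Gamma/K$ is not virtually cyclic, $S$ is not a virtual fiber. Hence $A$ is quasi-Fuchsian, by Bonahon and Thurston \cite{Bo,AFW}. Choose $c\in\Gamma$ with both fixed points outside the limit set of $A$. Choose small disjoint closed discs $D_\pm$ around its attracting and repelling fixed points, each disjoint from its non-trivial $A$-translates. After replacing $c$ by a power, $c$ maps the exterior of $D_-$ well inside $D_+$. By Klein's combination theorem \cite[Chapter VII]{Ma}, $A$ and $A'=cAc^{-1}$ generate their free product, which is geometrically finite and so quasiconvex.

Let $Y$ be a finite cover of $M_0$ whose group retracts onto $A*A'$. The subgroups $A,A'$ determine lifts $S_1,S_2$ of $S$. The two projections of $A*A'$ show that $A,A'$ are not conjugate in $\pi_1Y$, so $S_1$ and $S_2$ are distinct and hence disjoint. As $S$ is aspherical, these projections are induced by retractions $Y\to S_i$ that are constant on the other surface. The composite $Y\to M_0\to X_0\#(S^1\times S^2)\to X_0$ satisfies (P1), because $A,A'\leq K$. A non-trivial subgroup normalized by a lattice has the whole sphere as limit set, which gives (P2).

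\smallskip\noindent\emph{Case 3: $M$ is mixed.}
Let $N$ be the connected sum of $X_0$ and five copies of $S^1\times S^2$. Choose a finite cover $M_0$ that has a degree one map to $N$ and whose group embeds in a right-angled Artin group. Let $T$ be a boundary torus of a hyperbolic piece $J$ of $M_0$. The subgroup $A=\pi_1T$ is malnormal and of infinite index in $\pi_1J$. This implies (P2) for all components of the preimage of $T$ in finite covers. It also provides a conjugate $A'$ with $A\cap A'=1$. By Lemma \ref{raag}, there are a finite cover $M_1$ of $M_0$ and two components $T_1,T_2$ of the preimage of $T$ such that
\begin{equation}\label{inject}
H_1(T_1;\Q)\oplus H_1(T_2;\Q)\longrightarrow H_1(M_1;\Q)\quad\text{is injective.}
\end{equation}
In particular $T_1$ and $T_2$ are distinct, hence disjoint.

By counting ranks, some surjection $\pi_1N\to\Z$ kills $\pi_1X_0$ and the images of $\pi_1T_1$ and $\pi_1T_2$. The associated $k$-fold cyclic cover $N_k$ contains $k$ disjoint punctured copies of $X_0$. The maps $T_i\to N$ lift to the infinite cyclic cover. Hence the number of these copies met by a lift of $T_i$ to $N_k$ is bounded independently of $k$. Take $k$ large, let $M_2$ be a component of the pull-back of $N_k$ to $M_1$, and replace each $T_i$ by a lift to $M_2$. Some punctured copy of $X_0$ misses the images of both tori. Collapsing its complement gives a non-zero degree map $M_2\to X_0$ that is constant on $T_1\cup T_2$.

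Property \eqref{inject} persists in $M_2$. So there is a homomorphism
$$\psi\colon\pi_1M_2\to H_1(T_1;\Q)\oplus H_1(T_2;\Q)$$
that restricts to the natural inclusion on each $\pi_1T_i$. Its image is finitely generated, so it contains $L=H_1(T_1;\Z)\oplus H_1(T_2;\Z)$ with finite index. Let $Y$ be the cover corresponding to $\psi^{-1}(L)$. Both tori lift to $Y$, and the two projections of $L$ show that the lifts are independent ports.
\end{proof}

The next lemma will make our towers exhaustive.

\begin{lemma}\label{open}
Let $N$ be a finite cover of a prepared cover $Y$, and let $S\subset N$ be a lift of one of the ports of $Y$. Let $\gamma$ be an essential loop in $N$ based off $S$. Then there are a finite cover $Z$ of $N$ and a lift $S'\subset Z$ of $S$ such that, after a based homotopy, $\gamma$ has a non-closed lift to $Z$ that misses $S'$. Consequently $\gamma$ has a non-closed lift to every cross-sum formed with $Z$ along $S'$.
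\end{lemma}

\begin{proof}
By (P2), some conjugate of $\pi_1S$ in $\pi_1N$ does not contain $\gamma$. This conjugate is a retract of a residually finite group, so it is separable. Hence there is a finite cover $Z_0$ of $N$ containing a lift of $S$ and a non-closed lift of $\gamma$. Suppose that $\gamma$ crosses $S$ transversely $p$ times. Let $Z$ be the $(p+1)$-fold cyclic cover of $Z_0$ dual to that lift of $S$, and let $S'$ be a further lift. Then $\gamma$ has at least $p+1$ non-closed lifts to $Z$, and at most $p$ lifts of $\gamma$ meet $S'$.
\end{proof}

\subsection{Seifert volume of assemblies}
Triangulate a prepared cover $Y$ so that its ports are subcomplexes, and lift the triangulation to all covers. An \emph{assembly} is specified by a finite tree with root $o$, together with:
\begin{itemize}
\item for each vertex $v$, a finite cover $B_v$ of $Y$, called a \emph{block};
\item for each edge $vw$, lifts to $B_v$ and to $B_w$ of one port of $Y$.
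\end{itemize}
We require that the surfaces so chosen in each $B_v$ are independent ports of $B_v$. Performing all the cross-sums yields a finite cover $N$ of $Y$. It is the union of the manifolds $W_v$ obtained by cutting $B_v$ along its chosen ports. Write $v^-$ for the parent of $v\neq o$.

\begin{proposition}\label{assembly}
For an assembly $N$,
$$\SV(N)\ \leq\ 4\pi^2\,t(B_o)\big(1+\kappa(W_o)\big)+\sum_{v\neq o}K_v\big(1+\kappa(W_{v^-})\big),$$
where $K_v$ depends only on the triangulated block $B_v$ and its chosen ports.
\end{proposition}

\begin{proof}
Let $S$ be a chosen port of $B_v$, and let $S^\pm\subset\partial W_v$ be its two sides. Let $r\colon W_v\to S$ be induced by a retraction that is constant on the other chosen ports. We need two facts.

(a) \emph{Every class $\zeta\in H^1(W_v;\R)$ has equal restrictions $\zeta^\pm$ to $S^\pm\cong S$.} Indeed, for $\beta\in H^1(S;\R)$, the class $r^*\beta$ vanishes on the other boundary components. So
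$$0=\langle\zeta\smile r^*\beta,[\partial W_v]\rangle=\pm\langle(\zeta^+-\zeta^-)\smile\beta,[S]\rangle,$$
and Poincar\'e duality on $S$ gives $\zeta^+=\zeta^-$.

(b) \emph{Let $\mu$ be a $1$-cocycle on $S^+\sqcup S^-$ with the same class on the two sides. Then $\mu$ extends to a cocycle $c$ on $W_v$ that vanishes on the other boundary components, with $|c|_\infty\leq C_v|\mu|_\infty$.} Indeed, $r^*[\mu|_{S^+}]$ has the required class on all of $\partial W_v$, and a representative can be corrected by a coboundary to have the required boundary values. By finite-dimensionality, $c$ can be chosen linearly in $\mu$. This gives a constant $C_v$ depending only on $B_v$ and its chosen ports.

Now let $\rho$ be a representation of $\pi_1N$, and let $u$ be given by Proposition \ref{local}. On each $W_v$ choose a cocycle $z_v$ with $|u-z_v|_\infty\leq\kappa(W_v)$. For $v\neq o$, the pieces $W_v$ and $W_{v^-}$ meet in two surfaces, which are the two sides of a chosen port in either piece. On their union put $\mu_v=z_{v^-}-z_v$. By (a), applied in both pieces, $\mu_v$ has the same class on the two surfaces. Also $|\mu_v|_\infty\leq\kappa(W_v)+\kappa(W_{v^-})$. Let $c_v$ be the extension of $\mu_v$ to $W_v$ given by (b), and set $c_o=0$.

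Since $c_{v^-}$ vanishes on $W_v\cap W_{v^-}$, the cocycles $z_v+c_v$ agree on all intersections. They define a cocycle $z$ on $N$. We have $|u-z|\leq\kappa(W_o)$ on $W_o$, and
$$|u-z|\leq\kappa(W_v)+C_v\big(\kappa(W_v)+\kappa(W_{v^-})\big)\quad\text{on }W_v,\ v\neq o.$$
Proposition \ref{local} now gives the estimate.
\end{proof}

\section{Towers with prescribed asymptotics}\label{Sec-asymp}

Throughout this section $\|M\|>0$, and $d(N)=[N:M]$ for a finite cover $N$ of $M$.

\subsection{Intermediate growth}

\begin{proposition}\label{crossing}
For every finite cover $M'$ of $M$, there is an integer $b\geq1$ with the following property. Suppose that $f\colon\N\to(0,\infty)$ satisfies
$$f(d)/d\to\infty\quad\text{and}\quad\liminf_{m\to\infty}2^{-m}\log f(2^mb)=0.$$
Then there are finite covers $N$ of $M'$, with $d(N)$ arbitrarily large, such that
$$f(d(N))\leq\SV(N)<f(d(N)+b).$$
\end{proposition}

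\begin{proof}
Let $Y$ be a prepared cover of $M'$ and put $b=d(Y)$. By \eqref{up}, there are arbitrarily large $m$ for which $P_0=Y^{(m)}$ satisfies $\SV(P_0)\geq f(d(P_0))$. Let $P_k$ be obtained by attaching a chain of $k$ copies of $Y$ to $P_0$ along a lift of $S_1$. Then $d(P_k)=d(P_0)+kb$. The pinch maps give $\SV(P_k)\leq\SV(P_{k+1})$.

Each $P_k$ is an assembly with root $P_0$. By Proposition \ref{assembly}, $\SV(P_k)=O(k)$ as $k\to\infty$, so $\SV(P_k)<f(d(P_k))$ for large $k$. Hence there is $k\geq0$ with
$$f(d(P_k))\leq\SV(P_k)\leq\SV(P_{k+1})<f(d(P_k)+b).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-asymp}(2)]
The hypotheses imply that $\log f(d)=o(d)$ and that $f(d+b)/f(d)\to1$ for each fixed $b$. Enumerate the finite covers of $M$. Given $M_{n-1}$, apply Proposition \ref{crossing} to a common cover of $M_{n-1}$ and of the $n$th cover in the list. Taking the degree large enough, we get a proper cover $M_n$ of $M_{n-1}$ with $1\leq\SV(M_n)/f(d_n)<1+1/n$. The resulting tower is cofinal.
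\end{proof}

At the two ends of the range we cannot start afresh at every stage. Instead, the induction carries a quantity that measures the growth still available in further covers. For the rest of the section, fix a prepared cover $Y$, and a base point of $M$ outside the images of its ports. All ports below are lifts of the ports of $Y$.

\subsection{Exponential growth}
For a prepared cover $N$, put
$$\eta(N)=\limsup_{m\to\infty}\frac{\log\SV(N^{(m)})}{d(N^{(m)})}.$$
This is positive by \eqref{up} and finite by Theorem \ref{main-exp}. Clearly $\eta(N^{(m)})=\eta(N)$. Suppose that $N'\to N$ is a degree one map of prepared covers, and that the map $N'\to X_j$ is the composite through $N$. Then $N'^{(m)}$ maps to $N^{(m)}$ with degree one, so
\begin{equation}\label{eta}
\eta(N')\,d(N')\geq\eta(N)\,d(N).
\end{equation}

\begin{lemma}\label{exp-step}
Let $N$ be a prepared cover with $\eta(N)>h>0$. Let $\gamma\in\pi_1N$ be non-trivial, and let $\epsilon>0$. Then there is a prepared cover $N'$ that covers $N$, in which $\gamma$ has a non-closed lift, and such that
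$$\eta(N')>h,\qquad h<\frac{\log\SV(N')}{d(N')}<h+\epsilon.$$
\end{lemma}

\begin{proof}
Let $S_1,S_2,S_3$ be the ports of $N$. Take $Z$ from Lemma \ref{open}, applied to $\gamma$ and $S_3$. For $m\geq1$, let $P_0=N^{(m)}\cs Z$, formed along lifts of $S_3$. Let $P_k$ be obtained by attaching a chain of $k$ copies of $N$ to $P_0$ along a lift of $S_1$ in $N^{(m)}$. Every $P_k$ covers $N$ and contains a non-closed lift of $\gamma$. There are pinch maps
$$\cdots\to P_2\to P_1\to P_0\to N^{(m)}.$$
Make $P_k$ a prepared cover using these maps and one unused lift in $N^{(m)}$ of each $S_i$. By \eqref{eta}, we can fix $m$ so large that $\eta(P_0)>h$ and $2^{-m}h<\epsilon$.

We claim that $\eta(P_k)d(P_k)$ is bounded in $k$. Let $k\geq1$. The pinch $P_k\to P_0$ sends the chain into a surface over which $P_0^{(l)}\to P_0$ is a trivial cover. So $P_k^{(l)}$ is obtained from $P_0^{(l)}$ by attaching $2^l$ chains of length $k$, one at each lift of that surface.

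Regard $P_k^{(l)}$ as an assembly whose root is $P_1^{(l)}$ and whose other $2^l(k-1)$ blocks are copies of $N$. When $k\geq2$, the chosen ports of the root are the surfaces $S_2$ in the first blocks of the chains. They are independent: in each first block, the retraction onto $S_2$ is constant on $S_1$, so it extends by a constant over the rest of the root. With $t=2^l\,t(P_1)$, Proposition \ref{assembly} and Lemma \ref{cramer} give
$$\SV(P_k^{(l)})\leq(4\pi^2t+K2^lk)(1+3^{6t}),$$
where $K$ depends only on $N$. Letting $l\to\infty$ yields $\eta(P_k)d(P_k)\leq6\,t(P_1)\log3$, as claimed.

Thus $\eta(P_k)\to0$, and there is $k\geq0$ with $\eta(P_k)>h\geq\eta(P_{k+1})$. By \eqref{eta},
$$h<\eta(P_k)\leq h\,\frac{d(P_{k+1})}{d(P_k)}\leq h(1+2^{-m})<h+\epsilon.$$
Take $N'=P_k^{(l)}$, with $l$ chosen so that $\log\SV(N')/d(N')$ is close enough to $\eta(P_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-asymp}(3)]
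Put $h_0=\eta(Y)$ and $M_0=Y$. Enumerate the non-trivial elements $\gamma_1,\gamma_2,\dots$ of $\pi_1M$. Obtain $M_n$ from $M_{n-1}$ by Lemma \ref{exp-step} with $\epsilon=1/n$. Use $\gamma=\gamma_n$ if $\gamma_n\in\pi_1M_{n-1}$, and any non-trivial element otherwise. Base $M_n$ at the initial point of a non-closed lift of $\gamma$. Then $\gamma_n\notin\pi_1M_n$, so the tower is exhaustive, and $\log\SV(M_n)/d_n\to h$.
\end{proof}

\subsection{Linear growth}
A \emph{marked cover} is a finite cover $N$ of $Y$ with an ordered triple of disjoint surfaces, each a lift of some port of $Y$. A \emph{leaf} for $N$ is a finite cover of $N$ with a chosen lift of one marked surface.

An \emph{extension} of $N$ is a cover $N'\to N$ built as follows. Cross-sum one or more copies of $N$ in the pattern of a tree, along corresponding marked surfaces. Then cross-sum finitely many leaves, possibly none, onto marked surfaces of these copies. Each marked surface of each copy may be used at most once, and at least three surfaces must remain unused in all. We regard the construction as part of the data. Any three unused surfaces make $N'$ a marked cover, and an extension of $N'$ is then also an extension of $N$.

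A \emph{weight} for $N$ is a positive function $w$ on isomorphism classes of leaves for $N$. The \emph{cost} of an extension is
$$c_w(N')=\frac1{d(N')}\sum_Zw(Z),$$
summed over the leaves used, with multiplicity. Define
$$\tau(N)=\inf_w\ \sup\Big\{\frac{\SV(N')}{d(N')}:\ N'\text{ an extension of }N,\ c_w(N')\leq1\Big\}.$$
The trivial extension shows that $\tau(N)\geq\SV(N)/d(N)$.

\begin{lemma}\label{tau}
The quantity $\tau$ has the following properties.
\begin{enumerate}
\item If $Y$ is marked by its three ports, then $0<\tau(Y)<\infty$.
\item If $\tau(N)<s$, there is a weight $w$ such that $\tau(N')<s$ for every marked extension $N'$ of $N$ with $c_w(N')\leq1/2$.
\item Let $\hat N$ be a cross-sum of $N$ with a finite cover of $Y$, along a surface disjoint from the marked ones. Give $\hat N$ the marking of $N$. Then $\tau(\hat N)\,d(\hat N)\geq\tau(N)\,d(N)$.
\end{enumerate}
\end{lemma}

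\begin{proof}
(1) Positivity follows from \eqref{up} with $m=0$. An extension $N'$ of $Y$ is an assembly, which we root at a copy of $Y$. Every parent block is then a copy of $Y$, cut along some of its three independent ports. By Proposition \ref{assembly}, there are a constant $K$ and a weight $w$ such that $\SV(N')\leq K\,d(N')+\sum_Zw(Z)$ for all $N'$. Hence $\tau(Y)\leq K+1$.

(2) Choose $w$ for which the supremum in the definition of $\tau(N)$ is some $s'<s$. Let $c_w(N')\leq1/2$. A leaf for $N'$ is also a leaf for $N$, so $2w$ defines a weight for $N'$. Let $N''$ be an extension of $N'$ of cost at most $1$ for this weight, and view it as an extension of $N$. The leaves inside the copies of $N'$ contribute at most $1/2$ to its $w$-cost, and so do the new leaves. Therefore $\SV(N'')/d(N'')\leq s'$, and $\tau(N')\leq s'$.

(3) Let $p\colon\hat N\to N$ be the pinch, and put $\theta=d(\hat N)/d(N)\geq1$. The map $p$ has degree one and is a homeomorphism over a neighborhood of the marked surfaces. So pulling back by $p$ takes a leaf $Z$ for $N$ to a leaf $p^*Z$ for $\hat N$. It takes an extension $N'$ of $N$ to the extension $p^*N'$ of $\hat N$ with the same pattern and with leaves $p^*Z$. Moreover $d(p^*N')=\theta\,d(N')$ and $\SV(p^*N')\geq\SV(N')$.

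Given a weight $\hat w$ for $\hat N$, put $w(Z)=\hat w(p^*Z)$. Then $c_{\hat w}(p^*N')\leq c_w(N')$. So the supremum for $(\hat N,\hat w)$ is at least $\theta^{-1}$ times the supremum for $(N,w)$, hence at least $\theta^{-1}\tau(N)$.
\end{proof}

\begin{lemma}\label{lin-step}
Let $N$ be a marked cover with $\tau(N)<s$. Let $\gamma\in\pi_1N$ be non-trivial, and let $\epsilon>0$. Then there is a marked cover $N'$ that covers $N$, in which $\gamma$ has a non-closed lift, and such that
$$s-\epsilon<\SV(N')/d(N')\leq\tau(N')<s.$$
\end{lemma}

\begin{proof}
Let $S_1,S_2,S_3$ now denote the marked surfaces of $N$. Let $Z_1$ be the leaf given by Lemma \ref{open} for $\gamma$ and $S_3$. Let $Z_2$ be a component of the pull-back of $Y^{(m)}\to Y$ to $N$. By (P1), $S_3$ lifts to $Z_2$, so $Z_2$ is a leaf. Since $Z_2$ covers $Y^{(m)}$, \eqref{up} allows us to choose $m$ so that
$$\SV(Z_2)\geq s\big(d(Z_2)+d(Z_1)+5d(N)\big),\qquad s\,d(N)<\epsilon\,d(Z_2).$$

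For $k\geq5$, take a chain of $k$ copies of $N$ along $S_1$ and $S_2$. Cross-sum $Z_1$ and $Z_2$ onto the surfaces $S_3$ of the first and second copies, and mark the surfaces $S_3$ of the third, fourth and fifth copies. Call this marked extension $P_k$. It contains a non-closed lift of $\gamma$.

As $P_5$ pinches onto $Z_2$, we have $\tau(P_5)\geq\SV(P_5)/d(P_5)\geq s$. For any fixed weight the cost of $P_k$ tends to zero, so $\tau(P_k)<s$ for large $k$ by Lemma \ref{tau}(2). Let $k>5$ be the first index with $\tau(P_k)<s$. By Lemma \ref{tau}(3),
$$\tau(P_k)\geq s\,\frac{d(P_{k-1})}{d(P_k)}>s-\epsilon.$$

Let $w$ be the weight given by Lemma \ref{tau}(2) for $P_k$. By the definition of $\tau(P_k)$, applied to the weight $2w$, there is an extension $N'$ of $P_k$ with $c_w(N')\leq1/2$ and $\SV(N')/d(N')>s-\epsilon$. Mark it in any allowed way. Then $\tau(N')<s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-asymp}(1)]
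Put $s_0=\tau(Y)$ and $M_0=Y$. Iterate Lemma \ref{lin-step} with $\epsilon=1/n$, choosing the elements $\gamma$ and the base points as in the proof of part (3). The tower is exhaustive, and $\SV(M_n)/d_n\to s$.
\end{proof}

\subsection{Proof of Corollary \ref{main-types}}
Let $f$ be a gauge with $\log f(x)=O(x)$. If $f(x)/x$ is bounded, it has a positive limit, and a tower from Theorem \ref{main-asymp}(1) has growth type $f$. If $\liminf_{x\to\infty}x^{-1}\log f(x)>0$, then $f$ lies between two increasing exponentials for large $x$, and a tower from Theorem \ref{main-asymp}(3) has growth type $f$.

In the remaining case, $f(x)/x\to\infty$ and $\liminf x^{-1}\log f(x)=0$. As $f$ is increasing, the hypotheses of Proposition \ref{crossing} hold for every $b$. Iterating it as in the proof of Theorem \ref{main-asymp}(2) gives a cofinal tower with $f(d_n)\leq\SV(M_n)\leq f(2d_n)$.

Conversely, given a tower, discard the finitely many terms with $\SV(M_n)=0$. Put $f(x)=x\,\SV(M_n)/d_n$ for $d_n\leq x<d_{n+1}$, and extend $f$ linearly to smaller $x$. This is a gauge with $f(d_n)=\SV(M_n)$, and $\log f(x)=O(x)$ by Theorem \ref{main-exp}.\qed

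\section{On regular towers}\label{Sec-regular}

\begin{proof}[Proof of Theorem \ref{main-regular}]
Put $\Gamma=\pi_1M$, and let $M_0$ be a cover of degree $k$ with a degree one map to $X_0$.

We begin with the lower bound. By Proposition \ref{model}, for each $m\geq4$ there is a normal subgroup of $\pi_1M_0$, of index at most $4^m$, whose cover dominates $X_m$. It has at most $k$ conjugates in $\Gamma$, so its normal core in $\Gamma$ has index at most $(k4^m)^k$. Intersect this core with any given normal subgroup $\Gamma'$ of finite index. The resulting regular cover has degree $d\leq[\Gamma:\Gamma'](k4^m)^k$ and Seifert volume at least $2^{2^{m-2}}$. For large $m$, this volume exceeds $\exp(d^{1/3k})$, and $d$ is large. Iterating along an enumeration of the finite index normal subgroups gives a cofinal regular tower with $\beta=1/3k$.

For the upper bound, triangulate $M$, and consider $\Delta=\delta^*\delta$ on the $1$-cochains of a cover $N$ of degree $d$. This is a positive semi-definite integer matrix of size $O(d)$, whose norm is bounded independently of $N$. The product of its non-zero eigenvalues is a positive integer. So there is a constant $C_1$, independent of $N$, such that each positive eigenvalue $\lambda$ of multiplicity $\mu$ satisfies
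\begin{equation}\label{mult}
\log(1/\lambda)\leq C_1d/\mu.
\end{equation}

Let $(M_n)$ be an exhaustive regular tower, with groups $\Gamma_n$. Let $\lambda_n$ be the least positive eigenvalue on $M_n$, and let $\mu_n$ be its multiplicity. Comparing the maximum norm with the Euclidean norm gives $\kappa(M_n)\leq(2t(M_n)/\lambda_n)^{1/2}$. By \eqref{global}, it suffices to show that $\limsup d_n^{-1}\log(1/\lambda_n)\leq0$.

Fix $r\geq1$. By Jordan's theorem, there is $J$ such that every finite subgroup of $\mathrm{GL}_r(\mathbb C)$ has an abelian subgroup of index at most $J$. Let $\Gamma'$ be the intersection of all subgroups of $\Gamma$ of index at most $J$. It is normal and of finite index. The normal subgroup $L=[\Gamma',\Gamma']$ is infinite, because $\pi_1M_0$ surjects onto $\pi_1X_0$ and so contains a non-abelian free group. Exhaustiveness gives $[L:L\cap\Gamma_n]\to\infty$.

If $\mu_n>r$, then \eqref{mult} gives $\log(1/\lambda_n)\leq C_1d_n/r$. If $\mu_n\leq r$, consider the action of the finite group $\Gamma/\Gamma_n$ on the eigenspace. The image of $\Gamma'$ is abelian, so $L$ acts trivially. Hence $\lambda_n$ is already an eigenvalue on the cover corresponding to $L\Gamma_n$, and \eqref{mult} gives
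$$\log(1/\lambda_n)\leq C_1d_n/[L:L\cap\Gamma_n].$$
Thus $\limsup d_n^{-1}\log(1/\lambda_n)\leq C_1/r$. Let $r\to\infty$.
\end{proof}

We end with three questions that the arguments above leave open. In each, $\|M\|>0$.

\begin{problem}
Is there an exhaustive regular tower over $M$ with $\SV(M_n)\geq\exp(d_n^{\,\beta})$ for a constant $\beta>0$ independent of $M$? If so, how large can $\beta$ be?
\end{problem}

\begin{problem}
Can the Seifert volume grow exponentially along a cofinal tower, or along a tower that converges to the universal cover in the sense of Benjamini and Schramm?
\end{problem}

The exponential towers of Section \ref{Sec-asymp} are exhaustive, but fixed surfaces lift to all of their terms.

\begin{problem}
What are the least linear rate and the greatest exponential rate of the Seifert volume along towers over $M$? How do they compare with $\|M\|$?
\end{problem}

\begin{thebibliography}{AAGLZ}

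\bibitem[AAGLZ]{AAGLZ} A.~Abdurrahman, A.~Adve, V.~Giri, B.~Lowe, J.~Zung, \textit{Hyperbolic 3-manifolds with uniform spectral gap for coclosed 1-forms}, \texttt{arXiv:2404.19039}.

\bibitem[Ag]{Ag} I.~Agol, \textit{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc.~Math.~\textbf{18} (2013), 1045--1087.

\bibitem[AFW]{AFW} M.~Aschenbrenner, S.~Friedl, H.~Wilton, \textit{3-Manifold Groups}, European Mathematical Society, Z\"urich, 2015.

\bibitem[Bo]{Bo} F.~Bonahon, \textit{Bouts des vari\'et\'es hyperboliques de dimension 3}, Ann.~of Math.~\textbf{124} (1986), 71--158.

\bibitem[BG1]{BG1} R.~Brooks, W.~Goldman, \textit{The Godbillon--Vey invariant of a transversely homogeneous foliation}, Trans.~Amer.~Math.~Soc.~\textbf{286} (1984), 651--664.

\bibitem[BG2]{BG2} R.~Brooks, W.~Goldman, \textit{Volumes in Seifert space}, Duke Math.~J.~\textbf{51} (1984), 529--545.

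\bibitem[DLSW]{DLSW} P.~Derbez, Y.~Liu, H.~Sun, S.~Wang, \textit{Positive simplicial volume implies virtually positive Seifert volume for 3-manifolds}, Geom.~Topol.~\textbf{21} (2017), 3159--3190; \texttt{arXiv:1603.03558}.

\bibitem[DLW1]{DLW1} P.~Derbez, Y.~Liu, S.~Wang, \textit{Chern--Simons theory, surface separability, and volumes of 3-manifolds}, J.~Topol.~\textbf{8} (2015), 933--974.

\bibitem[DLW2]{DLW2} P.~Derbez, Y.~Liu, S.~Wang, \textit{Volume of Seifert representations for graph manifolds and their finite covers}, \texttt{arXiv:2006.14770}.

\bibitem[Gu]{Gu} L.~Guth, \textit{The Hopf invariant and simplex straightening}, \texttt{arXiv:0709.1247}.

\bibitem[HW]{HW} F.~Haglund, D.~T.~Wise, \textit{Special cube complexes}, Geom.~Funct.~Anal.~\textbf{17} (2008), 1551--1620.

\bibitem[Ha]{Ha} M.~Hall, Jr., \textit{Coset representations in free groups}, Trans.~Amer.~Math.~Soc.~\textbf{67} (1949), 421--432.

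\bibitem[He]{He} J.~Hempel, \textit{Residual finiteness for 3-manifolds}, Combinatorial Group Theory and Topology, Ann.~of Math.~Stud.~111, Princeton University Press, 1987, 379--396.

\bibitem[Ka]{Ka} H.~Kammeyer, \textit{A counterexample to the determinant approximation conjecture}, \texttt{arXiv:2609.15567}.

\bibitem[LS]{LS} Y.~Liu, H.~Sun, \textit{Virtual 1-domination of 3-manifolds}, \texttt{arXiv:1610.03937}.

\bibitem[Ma]{Ma} B.~Maskit, \textit{Kleinian Groups}, Springer, Berlin, 1988.

\bibitem[Mi]{Mi} A.~Minasyan, \textit{Virtual retraction properties in groups}, Int.~Math.~Res.~Not.~(2021), 13434--13477.

\bibitem[PW]{PW} P.~Przytycki, D.~T.~Wise, \textit{Mixed 3-manifolds are virtually special}, J.~Amer.~Math.~Soc.~\textbf{31} (2018), 319--347.

\bibitem[Ru]{Ru} C.~G.~Rudd, \textit{Stable isoperimetric ratios and the Hodge Laplacian of hyperbolic manifolds}, \texttt{arXiv:2101.00301}.

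\bibitem[So]{So} T.~Soma, \textit{The Gromov invariant of links}, Invent.~Math.~\textbf{64} (1981), 445--454.

\bibitem[Su1]{Su1} H.~Sun, \textit{Virtual domination of 3-manifolds}, Geom.~Topol.~\textbf{19} (2015), 2277--2328.

\bibitem[Su2]{Su2} H.~Sun, \textit{Virtual domination of 3-manifolds II}, J.~Lond.~Math.~Soc.~\textbf{108} (2023); \texttt{arXiv:2110.10653}.

\end{thebibliography}
\end{document}
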